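\documentclass[a4paper,onecolumn,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket,algorithm,algpseudocode,hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Inputs:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\KL}{\mathrm{KL}}

\title{The Shot Cost of Optimising Parameters in Variational Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

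\begin{document}
\maketitle

\begin{abstract}
The parameters of a variational quantum circuit have to be optimised from measurement outcomes. Several methods, including Quantum-Gradient Sampling, need only a constant number of circuits per iteration, but their guarantees either assume exact expectation values or require order $\epsilon^{-4}$ shots to bring the gradient norm below $\epsilon$. We give an algorithm that executes two circuits per iteration, with one shot each, and uses $\tilde O(k^2\sqrt{\kappa}/\epsilon^3)$ shots in total. Here $k$ is the number of parameters and $\kappa\le k$ measures the overlap of their light cones. With high probability, every iteration lowers the objective and the algorithm detects when to stop. We also prove that every black-box optimiser needs $\tilde\Omega(k^2/\epsilon^3)$ shots to find an $\epsilon$-stationary point that is no worse than its starting point, even for a single layer of rotations. The worst-case shot complexity of this task is therefore $\tilde\Theta(k^2/\epsilon^3)$ for geometrically local circuits of polylogarithmic depth, and is determined up to a factor $\tilde O(\sqrt k)$ for arbitrary circuits.
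\end{abstract}

\section{Introduction}\label{sec:intro}
In a variational quantum algorithm, a classical optimiser adjusts a circuit whose quality it can judge only through measurements. We consider a circuit $U(\bt)$ made of fixed gates and $k$ Pauli rotations $e^{-i\theta_jP_j/2}$, each with its own parameter. For an observable $H$ with eigenvalues in $[0,1]$, the function to be minimised is
\begin{equation}\label{eq:mu}
\mu(\bt)=\braket{0|U(\bt)^\dagger H\,U(\bt)|0}.
\end{equation}
Given a starting point $\bt^{(0)}$, we call $\bt$ an \emph{$\epsilon$-solution} if
\begin{equation}\label{eq:solution}
\|\nabla\mu(\bt)\|\le\epsilon\qquad\text{and}\qquad \mu(\bt)\le\mu(\bt^{(0)})+\epsilon ,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. Any descent method meets the second condition. It is there to stop an optimiser from abandoning a good starting point for a barren plateau \cite{barren}, where small gradients cost nothing to find.

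The parameter-shift rule (PSR) \cite{mitarai,psr} gives the partial derivatives exactly:
\begin{equation}\label{eq:psr}
\partial_j\mu(\bt)=\tfrac12\left[\mu(\bt+\tfrac\pi2\be_j)-\mu(\bt-\tfrac\pi2\be_j)\right].
\end{equation}
A full gradient thus takes $2k$ circuits. The Quantum-Gradient Sampling Algorithm (QGSA) of Pramanik, Murti and Chandra \cite{qgsa} avoids this expense by comparing two points on a random line, much like the stochastic three-point method \cite{stp}. Its main guarantee is a rate $O(1/\sqrt T)$ in $T$ iterations. With the dimension made explicit, this amounts to $O(kL/\epsilon^2)$ iterations, where $L$ is the Lipschitz constant of $\nabla\mu$. The proof assumes exact comparisons and a step-size computed from the true gradient, so it does not bound the total number of shots.

Analyses that include noise obtain $\epsilon^{-4}$. This is the case for stochastic gradient and perturbation methods \cite{sgd,icvqa}, and for Stochastic Shadow Descent (SSD) \cite{ssd}. The best shot count we know of comes from randomised coordinate descent (RCD) \cite{rcd}. Since $|\partial_j^2\mu|\le1/2$, a single-shot coordinate step with learning rate $\alpha$ lowers $\mu$ by at least $\alpha\|\nabla\mu\|^2/k-\alpha^2/16$ in expectation, and the usual telescoping argument gives $O(k^2/\epsilon^4)$ shots. The recent variance-reduced method CRVG \cite{crvg} has an $\epsilon^{-3}$ bound on circuit evaluations. However, the estimator analysed there is formed from exact expectation values, and independent shot noise does not cancel in its differences.

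Less is known about lower bounds. Harrow and Napp \cite{harrow} introduced a black-box model for variational algorithms and bounded the cost of approximating the ground energy of a family of simple Hamiltonians. Ai, Shi, Gao and Liu \cite{ai} determined the cost of deciding, at one given point, whether some single gate can be improved. Neither result gives the cost of a whole search for a stationary point. Lower bounds for general nonconvex functions \cite{carmon,arjevani} do not carry over, because their functions and noise are designed freely. Here $\mu$ must be a sinusoid in each parameter, and the noise is that of a measurement.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Method} & \textbf{Unit of cost} & \textbf{Cost}\\ \hline\hline
QGSA \cite{qgsa} & exact value of $\mu$ & $O(kL/\epsilon^2)$\\ \hline
CRVG \cite{crvg} & exact value of $\mu$ & $O(k/\epsilon^2+\sqrt k/\epsilon^3)$\\ \hline
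SSD \cite{ssd} & directional derivative with variance $\sigma^2$ & $O(kL/\epsilon^2+kL\sigma^2/\epsilon^4)$\\ \hline
RCD & one shot & $O(k^2/\epsilon^4)$\\ \hline\hline
Proposition \ref{prop:shots} & one shot & $\tilde O(k^2\sqrt\kappa/\epsilon^3)$\\ \hline
Any method (Theorem \ref{thm:lower}) & one shot & $\tilde\Omega(k^2/\epsilon^3)$\\ \hline
\end{tabular}
\caption{Cost of reaching gradient norm $\epsilon$. The last two rows refer to Eq.~\eqref{eq:solution}, and a tilde hides logarithmic factors. The CRVG bound suppresses smoothness constants that can grow with $k$.}
\label{table:cost}
\end{table}

Table \ref{table:cost} summarises our two results. The first is the Quantum Gradient Tracking Algorithm (QGTA) of Sec.~\ref{sec:alg}. It keeps the two circuits per iteration of QGSA, runs each for one shot, and needs no knowledge of the gradient. Up to logarithms, it improves on RCD by a factor $1/(\epsilon\sqrt\kappa)$, which is $1/\epsilon$ for shallow local circuits. The second, in Sec.~\ref{sec:lower}, is a lower bound that matches it for such circuits.

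The recursion inside QGTA is taken from classical optimisation. It is momentum-based variance reduction \cite{storm} with a Hessian-vector correction \cite{arjevani,tran}, which is known to achieve the exponent $3$ given stochastic second derivatives. He \cite{he} approaches the same exponent by exploiting high-order smoothness. Our contributions are a bound on all derivatives of $\mu$ in terms of $\kappa$ alone, the single-shot guarantee that follows from it, and the lower bound. The paper is theoretical and reports no experiments.

\section{The Quantum Gradient Tracking Algorithm}\label{sec:alg}
This section describes Algorithm \ref{alg:qgta} and proves its guarantee. We use the following access model throughout.

\begin{assumption}\label{assump}
The optimiser knows the circuit $U$ and learns about $H$ only through shots. A shot at a point $\bt$ of its choice returns $Y\in[0,1]$ whose mean, conditional on the past, is $\mu(\bt)$.
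\end{assumption}

\noindent Measuring $H$ gives such a shot. For a Hamiltonian $\sum_ic_iP_i$, one can instead measure a single Pauli term drawn with probability proportional to $|c_i|$ and map the signed outcome to $\{0,1\}$. This corresponds to $H=\frac12(I+\sum_ic_iP_i/\sum_i|c_i|)$.

Let $S_j$ be the set of input qubits in the backward light cone of the $j$th rotation. We define the \emph{overlap} of the circuit as
\begin{equation}
\kappa=\max_{j\in[k]}\ \#\{i\in[k]:S_i\cap S_j\neq\emptyset\}.
\end{equation}
Every circuit has $1\le\kappa\le k$. A single layer of one-qubit rotations has $\kappa=1$, and a nearest-neighbour circuit of depth $d$ on a lattice of fixed dimension $s$ has $\kappa=O(d^{s+1})$. The overlap does not depend on $H$, which may be global, or on fixed gates that follow the last rotation.

The algorithm maintains an estimate of the gradient and corrects it as the parameters move. It uses two single-shot estimators. For the first, which is the sampled PSR of \cite{sgd}, draw $j\in[k]$ and $\sigma\in\{\pm1\}$ uniformly, take a shot $Y$ at $\bt+\sigma\frac\pi2\be_j$, and set
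\begin{equation}\label{eq:G}
G(\bt)=k\sigma\left(Y-\tfrac12\right)\be_j,\qquad\text{so that}\qquad \E\,G(\bt)=\nabla\mu(\bt),\quad\|G(\bt)\|\le k/2 .
\end{equation}
The second estimates the rate at which the gradient changes along a unit vector $\bv$. It samples one term of a high-order central difference, a formula also used for quantum gradient estimation in \cite{gaw}. For $\epsilon\in(0,1)$, put
\begin{equation}\label{eq:stencil}
q=\left\lceil\log_2\frac{256\sqrt\kappa}{\epsilon}\right\rceil,\quad
h=\frac1{8(q+1)\sqrt\kappa},\quad
a_l=\frac{(-1)^{l+1}(q!)^2}{l\,(q-l)!\,(q+l)!},\quad
\Lambda=\frac1h\sum_{0<|l|\le q}|a_l| .
\end{equation}
Draw $l\in\{\pm1,\dots,\pm q\}$ with probability proportional to $|a_l|$, and set
\begin{equation}\label{eq:D}
D(\bt,\bv)=\Lambda\,\mathrm{sgn}(a_l)\,G(\bt+lh\bv),\qquad\text{so that}\qquad\|D(\bt,\bv)\|\le k\Lambda/2 .
\end{equation}
Since $|a_{\pm1}|\ge1/2$ and $|a_l|\le1/|l|$, we have $16\le1/h\le\Lambda\le2(1+\ln q)/h=\tilde O(\sqrt\kappa)$.

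\begin{algorithm}[h]
\caption{Quantum Gradient Tracking Algorithm}\label{alg:qgta}
\begin{algorithmic}
\Require $\bt^{(0)}$, tolerance $\epsilon$, step-size $\alpha$, batch size $b$
\State $\beta\gets\Lambda\alpha$, \quad $T\gets\lfloor2/(\alpha\epsilon)\rfloor$
\State $\bg_0\gets$ mean of $\lceil b/\beta\rceil$ samples of $G(\bt^{(0)})$
\For{$t=0,\dots,T$}
\State \textbf{if} $\|\bg_t\|\le3\epsilon/4$ \textbf{then return} $\bt^{(t)}$
\State $\bv_t\gets-\bg_t/\|\bg_t\|$, \quad $\bt^{(t+1)}\gets\bt^{(t)}+\alpha\bv_t$
\State $\bar D_t\gets$ mean of $b$ samples of $D(\bt^{(t)}+\frac\alpha2\bv_t,\bv_t)$
\State $\bar G_t\gets$ mean of $b$ samples of $G(\bt^{(t+1)})$
\State $\bg_{t+1}\gets(1-\beta)(\bg_t+\alpha\bar D_t)+\beta\bar G_t$
\EndFor
\State \textbf{return} failure
\end{algorithmic}
\end{algorithm}

\subsection{Perturbation bounds from light cones}
The noise in $D$ is proportional to $1/h$, so the spacing $h$ should be as large as possible. Bounding each partial derivative of $\mu$ separately would allow only $h\approx1/\sqrt k$. We show that $\kappa$ can replace $k$, starting with a bound on the state.

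\begin{lemma}\label{lem:state}
For every $\bt$ and unit vector $\bv$, there is a smooth curve of states $\chi(s)$ such that $U(\bt+s\bv)\ket0$ equals $U(\bt)\chi(s)$ up to a phase, and $\|\chi^{(p)}(0)\|\le(2p\sqrt\kappa)^p$ for all $p\ge1$.
\end{lemma}

\begin{proof}
Number the rotations in the order in which they act. Let $U_j$ be the part of $U(\bt)$ up to and including rotation $j$, and put $Q_j=U_j^\dagger P_jU_j$. Then
\[
U(\bt+s\bv)=U(\bt)\,e^{-isv_kQ_k/2}\cdots e^{-isv_1Q_1/2}.
\]
The operator $B_j=\frac12(Q_j-\braket{0|Q_j|0})$ is supported on $S_j$, has norm at most $1$, and satisfies $\braket{0|B_j|0}=0$. Take $\chi(s)=e^{-isv_kB_k}\cdots e^{-isv_1B_1}\ket0$.

By the product rule, $\|\chi^{(p)}(0)\|^2$ is a sum over tuples $(j_1,\dots,j_{2p})\in[k]^{2p}$. Each term is $v_{j_1}\cdots v_{j_{2p}}$ times the expectation in $\ket0$ of the product of $B_{j_1},\dots,B_{j_{2p}}$ in some order, and this expectation has modulus at most $1$. Join two of the $2p$ positions if their light cones intersect. If some position is isolated, the expectation factorises, because $\ket0$ is a product state, and the term vanishes. Otherwise a minimal edge cover partitions the positions into stars, each with at least one leaf. There are at most $(2p)^{2p}$ partitions into stars, since each is specified by mapping every position to its centre.

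Let $u_j=|v_j|$, and let $A_{ij}$ be $1$ if $S_i\cap S_j\ne\emptyset$ and $0$ otherwise. The matrix $A$ is symmetric with at most $\kappa$ ones in each row, so $u^\top Au\le\kappa$ and $(Au)_j\le\sqrt\kappa$. Summing over the indices of a star with $l$ leaves gives
\[
\sum_ju_j(Au)_j^{\,l}\le\kappa^{(l-1)/2}\,u^\top Au\le\kappa^{(l+1)/2}.
\]
The tuples compatible with a given partition therefore contribute at most $\kappa^p$. Hence $\|\chi^{(p)}(0)\|^2\le(2p)^{2p}\kappa^p$.
\end{proof}

\begin{theorem}\label{thm:bound}
For all $\bt$, all $p\ge1$ and all unit vectors $\bv_1,\dots,\bv_p$,
\begin{equation}\label{eq:bound}
\left|\nabla^p\mu(\bt)[\bv_1,\dots,\bv_p]\right|\le M_p:=(4p\sqrt\kappa)^p .
\end{equation}
In particular, $L\le64\kappa$.
\end{theorem}

\begin{proof}
We have $\mu(\bt+s\bv)=\braket{\chi(s)|H'|\chi(s)}$ with $H'=U(\bt)^\dagger HU(\bt)$ and $\|H'\|\le1$. By Leibniz's rule and Lemma \ref{lem:state}, the $p$th derivative at $s=0$ has modulus at most
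\[
\sum_{a=0}^p\binom pa\|\chi^{(a)}(0)\|\,\|\chi^{(p-a)}(0)\|\le2^p(2p\sqrt\kappa)^p .
\]
This is the claim when all $\bv_i$ are equal. The general case follows from Banach's theorem \cite{banach} that a symmetric multilinear form on a Euclidean space attains its norm at equal arguments.
\end{proof}

The bias of $D$ is consequently small, even though it samples points far from $\bt$.

\begin{lemma}\label{lem:bias}
For every $\bt$ and unit vector $\bv$, $\ \|\E\,D(\bt,\bv)-\nabla^2\mu(\bt)\bv\|\le\epsilon\Lambda/32$.
\end{lemma}

\begin{proof}
Fix a unit vector $\boldsymbol w$ and let $\phi(s)=\boldsymbol w^\top\nabla\mu(\bt+s\bv)$. Then $\boldsymbol w^\top\E D=h^{-1}\sum_la_l\phi(lh)$ is the derivative at $0$ of the polynomial interpolating $\phi$ at $-qh,\dots,qh$. The Lagrange remainder for a derivative at a node gives
\[
\left|\boldsymbol w^\top\E D-\phi'(0)\right|\le\frac{(q!)^2h^{2q}}{(2q+1)!}\,\sup|\phi^{(2q+1)}|\le4^{-q}h^{2q}M_{2q+2}=4^{-q}h^{-2}.
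\]
Finally, $h^{-1}\le\Lambda$ and $4^{-q}h^{-1}\le2^{-q}\cdot8\sqrt\kappa\le\epsilon/32$.
\end{proof}

\subsection{Convergence of the algorithm}
We first show that $\bg_t$ stays close to the gradient, and then deduce descent. Fix a failure probability $\delta\in(0,1)$, write $\Delta=\mu(\bt^{(0)})-\min\mu\le1$, and suppose that
\begin{equation}\label{eq:params}
\alpha\le\alpha_{\max}:=\min\left\{\frac{\epsilon}{256\kappa},\frac1\Lambda\right\},\qquad
b\ge\frac{1536\,\beta k^2}{\epsilon^2}\ln\frac{2(T+1)}\delta .
\end{equation}
We use Pinelis' inequality \cite[Theorem 3.5]{pinelis}: martingale differences $X_i$ in a Hilbert space with $\|X_i\|\le c_i$ satisfy $\Pr[\|\sum_iX_i\|\ge r]\le2\exp(-r^2/(2\sum_ic_i^2))$.

\begin{lemma}\label{lem:track}
With probability at least $1-\delta$, we have $\|\bg_t-\nabla\mu(\bt^{(t)})\|\le\epsilon/8$ at every iteration $t\le T$ that the algorithm reaches.
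\end{lemma}

\begin{proof}
For the analysis, let the recursion continue without the stopping test, taking $\bv_t=\be_1$ if $\bg_t=0$. Write $\nabla_t=\nabla\mu(\bt^{(t)})$ and $\bxi_t=\bg_t-\nabla_t$, and let $\E_t$ denote expectation given the history before iteration $t$. Then
\begin{equation}\label{eq:error}
\bxi_{t+1}=(1-\beta)\bxi_t+(1-\beta)\alpha(\bar D_t-\E_t\bar D_t)+\beta(\bar G_t-\nabla_{t+1})+(1-\beta)\boldsymbol r_t ,
\end{equation}
where $\boldsymbol r_t=\alpha\E_t\bar D_t-(\nabla_{t+1}-\nabla_t)$. Lemma \ref{lem:bias} and the error bound for the midpoint rule give
\[
\|\boldsymbol r_t\|\le\frac{\alpha\Lambda\epsilon}{32}+\frac{\alpha^3M_4}{24}\le\frac{\beta\epsilon}{32}+\frac{\beta\epsilon^2}{24\Lambda}\le\frac{\beta\epsilon}{16},
\]
where we used $\alpha^2M_4=(256\kappa\alpha)^2\le\epsilon^2$.

Fix $t$ and unroll Eq.~\eqref{eq:error}. The terms $\boldsymbol r_s$ contribute at most $\epsilon/16$ in norm. The rest is a sum of martingale differences, one for each shot. Each of the $n_0=\lceil b/\beta\rceil$ initial shots contributes a difference of norm at most $k/n_0$. Each of the $2b$ shots of iteration $s<t$ contributes one of norm at most $(1-\beta)^{t-1-s}\beta k/b$, because $\alpha\Lambda=\beta$. The squares of these bounds sum to at most $3\beta k^2/b$. By Pinelis' inequality, the martingale part has norm above $\epsilon/16$ with probability at most
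\[
2\exp\left(-\frac{b\epsilon^2}{1536\,\beta k^2}\right)\le\frac\delta{T+1}.
\]
A union bound over $t$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
Under Assumption \ref{assump} and Eq.~\eqref{eq:params}, the following holds with probability at least $1-\delta$. Every update of Algorithm \ref{alg:qgta} lowers $\mu$ by at least $\alpha\epsilon/2$, and after at most $2\Delta/(\alpha\epsilon)$ updates the algorithm stops at an $\epsilon$-solution.
\end{theorem}

\begin{proof}
Work on the event of Lemma \ref{lem:track}. If $\|\bg_t\|>3\epsilon/4$, then $\nabla_t^\top\bv_t\le-\|\bg_t\|+\epsilon/8\le-5\epsilon/8$. Since $L\le64\kappa$,
\[
\mu(\bt^{(t+1)})-\mu(\bt^{(t)})\le-\tfrac58\alpha\epsilon+32\kappa\alpha^2\le-\tfrac12\alpha\epsilon .
\]
This can happen at most $\lfloor2\Delta/(\alpha\epsilon)\rfloor\le T$ times, so the stopping test is passed at some $t\le T$. At that point $\|\nabla_t\|\le7\epsilon/8$ and $\mu(\bt^{(t)})\le\mu(\bt^{(0)})$.
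\end{proof}

\subsubsection{Numbers of Shots and Circuits}
As stressed in \cite{qgsa}, submitting a new circuit can cost much more than repeating one. The batch size lets us reduce the number of circuits without changing the order of the number of shots.

\begin{proposition}\label{prop:shots}
With probability at least $1-\delta$, QGTA finds an $\epsilon$-solution using
\begin{equation}\label{eq:shots}
O\left(\frac{k^2}{\epsilon^2}\left(1+\frac{\Lambda\Delta}\epsilon\right)\ln\frac{2k}{\epsilon\delta}\right)=\tilde O\left(\frac{k^2}{\epsilon^2}+\frac{k^2\sqrt\kappa\,\Delta}{\epsilon^3}\right)
\end{equation}
shots. This can be achieved either (i) with two single-shot circuits per iteration, or (ii) with $\tilde O(k+k\kappa\Delta/\epsilon^2)$ circuit submissions in total.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:upper}, the number of shots is at most
\[
\lceil b/\beta\rceil+4b\Delta/(\alpha\epsilon)=O\big((b/\beta)(1+\Lambda\Delta/\epsilon)\big).
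\]
For (i), take $b=1$ and $\alpha=\epsilon^2/(Ck^2\Lambda\ln\frac{2k}{\epsilon\delta})$. Then $\ln\frac{2(T+1)}\delta\le\ln C+O(\ln\frac{2k}{\epsilon\delta})$, so Eq.~\eqref{eq:params} holds for a large universal constant $C$. For (ii), take $\alpha=\alpha_{\max}$ and the least admissible $b$. The lower bound on $b$ then exceeds $1$, so rounding costs at most a factor $2$. In both cases $b/\beta=O(k^2\epsilon^{-2}\ln\frac{2k}{\epsilon\delta})$, which gives Eq.~\eqref{eq:shots}.

In case (ii) there are $\tilde O(\kappa\Delta/\epsilon^2)$ updates. Submitting identical circuits together, we need at most $2k$ circuits for $\bg_0$ and at most $2k(2q+1)$ for each update.
\end{proof}

Up to logarithms and the initial $2k$ circuits, the count in (ii) equals that of the noiseless QGSA analysis with the bound $L\le64\kappa$ inserted. Any upper bound may be used in place of $\kappa$, so $\tilde O(k^{5/2}/\epsilon^3)$ shots suffice for every circuit.

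\section{A Lower Bound on the Number of Shots}\label{sec:lower}
We now show that the factor $k^2/\epsilon^3$ is necessary. The circuit is a single layer of $R_Y$ rotations, which prepares
\[
\ket{\bt}=\bigotimes_{j=1}^k\left(\cos\tfrac{\theta_j}2\ket0+\sin\tfrac{\theta_j}2\ket1\right),
\]
together with one idle qubit. It has $\kappa=1$. The observable will be a projector, so a shot is a Bernoulli variable with mean $\mu(\bt)$.

\begin{theorem}\label{thm:lower}
There are universal constants $c,C>0$ with the following property. Let $\epsilon\in(0,1)$ and $\ell=\ln(2k/\epsilon)$, and suppose that $k\ge C\ell^2$ and $\epsilon\le c\,\ell^{-3/2}$. For every adaptive randomised optimiser that uses at most
\[
\frac{c\,k^2}{\epsilon^3\,\ell^{9/2}}
\]
shots, there is a projector $H$ for which its output is an $\epsilon$-solution from $\bt^{(0)}=0$ with probability at most $1/10$.
\end{theorem}

The hypotheses allow $\epsilon$ to range from inverse polylogarithmic in $k$ down to $e^{-\Theta(\sqrt k)}$. The optimiser may query anywhere.

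The hard objective hides about $1/\epsilon$ random keys, each with about $k$ bits. Two registers of parameters take turns to hold them. While one register holds a key, a hint of size about $\epsilon$ draws the other towards the next key. A shot reveals only about $\epsilon^2/k$ bits of that key, so each key costs about $k^2/\epsilon^2$ shots. A third register, the clock, selects the current stage and has a small slope that rules out early solutions.

Chains of hidden directions are standard in nonconvex lower bounds \cite{carmon,arjevani}, as are embeddings of long paths into potentials \cite{hy,br}. The work here lies in realising such a chain as a measurement of $\ket\bt$, with each parameter used once, without creating other solutions.

\paragraph{Constants.} We have not optimised the following choices:
\begin{gather*}
r=\tfrac14,\qquad\rho=\tfrac1{640},\qquad\zeta=\tfrac\rho{20},\qquad m=\lceil320\rho^{-4}\ell\rceil,\qquad n=\left\lfloor\frac k{4m}\right\rfloor,\qquad\nu=e^{-m\rho^4/16},\\
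\lambda=\frac{\zeta^2}{10^4m},\qquad J=\left\lfloor\frac{\lambda\rho}{10^{10}\epsilon\sqrt m}\right\rfloor,\qquad\gamma=\frac1{4000J},\qquad\eta=\frac\gamma{60}.
\end{gather*}
For small $c$ we have $1\le J\le1/\epsilon$, and hence $\epsilon\le\lambda/100$. For large $C$ we have $m(m+2n)\le k$, and $k$ and $n/\ell$ are as large as we wish. Also $2J+1\le2^m$ and $\nu\le(\epsilon/2k)^{20}$. In particular, $\sqrt{m\nu}$ and $J\sqrt m\,\nu$ are smaller than any prescribed constant multiple of $\eta$. We use this without further comment.

\subsection{Functions realised by measurements}
Call $f$ \emph{realisable} if $f(\bt)=\braket{\bt|M|\bt}$ for some $0\preceq M\preceq I$. Equivalently, $f$ is the acceptance probability of a measurement procedure on $\ket\bt$, which may be randomised and adaptive. Every realisable $f$ is an objective for our circuit: take the projector
\[
H=\begin{pmatrix}M&\sqrt{M-M^2}\\ \sqrt{M-M^2}&I-M\end{pmatrix},
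\]
with blocks indexed by the idle qubit.

For this circuit, the bound of \cite{qgsa} on each partial derivative in terms of $\sqrt\mu$ extends to the whole gradient. This is a form of the quantum Cram\'er--Rao bound, and the same orthogonality is used in \cite{ai}.

\begin{lemma}\label{lem:bessel}
If $f$ is realisable, then $\|\nabla f\|^2\le f(1-f)$.
\end{lemma}

\begin{proof}
The vectors $2\partial_j\ket\bt=\ket{\bt+\pi\be_j}$ are orthonormal and orthogonal to $\ket\bt$. Thus $\partial_jf=\mathrm{Re}\braket{\bt+\pi\be_j|(M-f)|\bt}$, and Bessel's inequality gives $\|\nabla f\|^2\le\braket{\bt|(M-f)^2|\bt}\le f-f^2$.
\end{proof}

Let $\T=\mathbb R/2\pi\mathbb Z$. For a point $z$ of a torus, let $|z|$ be the Euclidean norm of its representative with coordinates in $(-\pi,\pi]$. Projecting $\ket z$ onto $\ket x$ succeeds with probability $F(z-x)$, where
\begin{equation}\label{eq:F}
F(z)=\prod_j\cos^2\frac{z_j}2,\qquad 1-\frac{|z|^2}4\le F(z)\le e^{-|z|^2/4}.
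\end{equation}
For an $m$-tuple $Z=(z^1,\dots,z^m)$ and a radius $u\in\{r,\rho\}$, perform $m$ independent trials, of which the $a$th succeeds with probability $F(z^a)$. Let $\cT_u(Z)$ be the probability that at most $mu^2/4$ trials fail. This is nondecreasing in each $F(z^a)$. For fixed $x$, the function $\cT_u(Z-x)$ is realisable, where $x$ is subtracted from every member of $Z$.

By Eq.~\eqref{eq:F}, a trial fails with probability at most $u^2/16$ if $|z^a|\le u/2$, and at least $1-e^{-u^2}\ge u^2/2$ if $|z^a|\ge2u$. Hoeffding's inequality therefore gives
\begin{align}
\cT_u(Z)&\ge1-\nu&&\text{if }|z^a|\le u/2\text{ for all }a,\label{eq:near}\\
\cT_u(Z)&\le\nu&&\text{if }|z^a|\ge2u\text{ for all }a.\label{eq:far}
\end{align}

The clock is read digit by digit, as in Kitaev's phase estimation \cite{kitaev}. Let $\omega=(1,\frac12,\dots,2^{1-m})$. The line $s\mapsto s\omega$ in $\T^m$ has period $P=2^m\pi$. For $y=(y^1,\dots,y^m)$ with $y^a\in\T^m$, define
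\begin{equation}
K_s(y)=\prod_{i=1}^m\cT_r\left(y_i^1-s\omega_i,\dots,y_i^m-s\omega_i\right).
\end{equation}

\begin{lemma}\label{lem:clock}
(a) There is a measurement of $\ket y$ that either aborts or returns $s\in[0,P)$, the latter with density $K_s(y)/2\pi$. In particular, $\int_0^PK_s\,ds\le2\pi$.

(b) If $|y_i^a-\tau\omega_i|\le1/2$ for all $i$ and $a$, then $K_s(y)\le\nu$ whenever $s$ is at distance at least $1$ from $\tau$ modulo $P$.
\end{lemma}

\begin{proof}
(a) Draw $\varphi_1\in\T$ uniformly, and apply the test $\cT_r$ centred at $\varphi_1$ to the qubits $y_1^1,\dots,y_1^m$. Abort if it fails. For $i\ge2$, the equation $2\varphi_i=\varphi_{i-1}$ has two solutions in $\T$. They differ by $\pi$, so the corresponding one-qubit states form a basis. Measure the qubits $y_i^1,\dots,y_i^m$ in this basis. Since $r^2/4<1/2$, at most one solution passes its test. Keep it as $\varphi_i$, or abort if there is none. A completed sequence has the form $\varphi_i=s\omega_i$ for a unique $s\in[0,P)$. Given $\varphi_1$, it occurs with probability $K_s(y)$.

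(b) Represent $s-\tau$ by a real number of absolute value $u\in[1,P/2]$, and take the least $i$ with $u\omega_i\le\pi$. Either $i=1$ or $u\omega_i>\pi/2$, so $u\omega_i\in[1,\pi]$. Then $|y_i^a-s\omega_i|\ge1/2=2r$ for all $a$, and Eq.~\eqref{eq:far} applies to the $i$th factor.
\end{proof}

\subsection{The hard objective}
Split the parameters into $m$ copies $\Theta^a=(y^a,z_0^a,z_1^a)\in\T^m\times\T^n\times\T^n$, ignoring any that are left over. The copies are separate parameters, and the optimiser is free to set them differently. Write $Z_t=(z_t^1,\dots,z_t^m)$, with the register index $t$ read modulo $2$.

Let $x_0=0$, and choose keys $x_1,\dots,x_J\in\{\pm1/(32\sqrt n)\}^n$, each of norm $1/32$. We say that $\bt$ \emph{finds} $x_t$ if $|z_t^a-x_t|<2\rho$ for some $a$. Define a key test, a confinement test and a hint by
\[
\sg_t=\cT_\rho(Z_t-x_t),\qquad\sfc_t=\cT_r(Z_t),\qquad\sh_t=F(z_t^1-x_t).
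\]
By Eq.~\eqref{eq:far}, $\sg_t\le\nu$ unless $\bt$ finds $x_t$. For $0\le t<J$, put
\begin{equation}\label{eq:V}
V_{2t}=\sg_t\,(\sfc_{t+1}+\eta\,\sh_{t+1}),\qquad V_{2t+1}=\sg_t\,(\sg_{t+1}+\eta\,\sh_{t+1}).
\end{equation}
The reward $V_j$ is paid when the clock reading falls in the cell $I_j=[j\pi,(j+1)\pi)$. With $w_j=\int_{I_j}K_s\,ds$, the total reward is
\begin{equation}\label{eq:W}
W=\sum_{j=0}^{2J-1}w_jV_j+\gamma\int_0^{2\pi J}sK_s\,ds .
\end{equation}
A penalty keeps the copies together and the clock near its line:
\begin{equation}\label{eq:Pi}
\Pi=\frac1{2m}\left[\sum_{a=2}^m\left(1-F(\Theta^a-\Theta^1)\right)+\sum_{i=1}^{m-1}\frac{1-\cos(y_i^1-y_{i+1}^1-y_{i+1}^2)}4\right].
\end{equation}
The objective is
\begin{equation}\label{eq:hard}
\mu=\tfrac12+\tfrac18\Pi-\lambda W .
\end{equation}

\begin{lemma}
The function in Eq.~\eqref{eq:hard} is realisable and takes values in $[3/8,5/8]$.
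\end{lemma}

\begin{proof}
Products of realisable functions on disjoint qubits are realisable. So are nonnegative combinations with total weight at most $1$. Hence $V_j/2$ is realisable, and so is $(V_j+\gamma s)/4$ for $s\in I_j$, since $\gamma s\le1$. Read the clock as in Lemma \ref{lem:clock}(a). If it returns $s\in I_j$ with $j<2J$, run the procedure for $(V_j+\gamma s)/4$ on the other two registers, and otherwise reject. This realises $W/8\pi$. Moreover, $0\le W\le6\pi$.

Each summand in Eq.~\eqref{eq:Pi} lies in $[0,1]$ and is the expectation of a Hermitian operator of norm at most $2$. In the first sum, the operator is $I-\mathrm{SWAP}$ on two copies. In the second, the cosine expands into four products of sines and cosines of three distinct parameters, and each product is the expectation of a string of Pauli $X$ and $Z$ operators. Since $8\pi\lambda\le1/8$, the resulting operator for $\mu$ has spectrum in $[1/8,3/4]$. The range of $\mu$ follows from $0\le\Pi\le1$ and $0\le\lambda W\le1/8$.
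\end{proof}

\subsection{Location of the solutions}
\begin{lemma}\label{lem:location}
For every choice of keys, every $\epsilon$-solution from $\bt^{(0)}=0$ finds $x_J$.
\end{lemma}

\begin{proof}
Suppose that $\mu(\bt)\le\mu(0)+\epsilon$ and that $\bt$ does not find $x_J$. We show that $\|\nabla\mu(\bt)\|>\epsilon$.

\emph{Step 1: the copies agree and the clock is near its line.}
At the origin, $\Pi=0$ and $V_0\ge1$, and Eq.~\eqref{eq:near} gives $K_s\ge1-m\nu$ for $0\le s\le1/8$. Thus $W(0)\ge1/9$. Using $\epsilon\le\lambda/100$ and $W\le6\pi$, we obtain
\[
W(\bt)\ge1/10,\qquad\Pi(\bt)\le160\lambda .
\]
Each summand in Eq.~\eqref{eq:Pi} is then at most $320m\lambda=0.032\,\zeta^2$. This forces $|\Theta^a-\Theta^1|\le\zeta$ and $|y_i^1-y_{i+1}^1-y_{i+1}^2|\le\zeta$, and hence $|y_i^1-2y_{i+1}^1|\le2\zeta$.

There is a $\tau$ with $|y_i^1-\tau\omega_i|\le2\zeta$ for all $i$. To construct it, start with $\tau=y_1^1$. If the inequality holds up to index $i$, then $|2y_{i+1}^1-2\tau\omega_{i+1}|\le4\zeta$, so $y_{i+1}^1$ is within $2\zeta$ of $\tau\omega_{i+1}$ or of $\tau\omega_{i+1}+\pi$. In the second case add $2^i\pi$ to $\tau$, which preserves the earlier inequalities. All copies now satisfy $|y_i^a-\tau\omega_i|\le3\zeta$, so Lemma \ref{lem:clock}(b) applies.

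Let the \emph{window} be the set of $s\in[0,2\pi J]$ at distance less than $1$ from $\tau$ modulo $P$. Since $P\ge2\pi J+\pi$, it is an interval of length at most $2$, and it contains at most one multiple of $\pi$. Call a cell \emph{active} if it meets the window. The inactive cells have total weight $\sum w_j\le2\pi J\nu$.

Let $V_j^\circ\in[0,1]$ be $V_j$ without its hint term. The integral term in Eq.~\eqref{eq:W} is at most $4\pi^2\gamma J\le1/100$. The hints and the inactive cells also contribute at most $1/100$ each. Therefore $\sum_{j\text{ active}}w_jV_j^\circ\ge1/15$. As $\sum_jw_j\le2\pi$, it follows that
\begin{equation}\label{eq:active}
\sum_{j\text{ active}}w_j\ge\frac1{15},\qquad\max_{j\text{ active}}V_j^\circ\ge\frac1{100}.
\end{equation}
The window does not contain $2\pi J$. Otherwise only the last cell would be active, so that $\sg_J\ge1/100$ and $\bt$ would find $x_J$.

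\emph{Step 2: advancing the clock.}
Translate every $y^a$ with velocity $\omega$, and denote the resulting derivative by a dot. This leaves $\Pi$ unchanged, and $\dot K_s=-\partial_sK_s$. Integration by parts gives
\begin{equation}\label{eq:advance}
\dot W=\gamma\sum_jw_j+K_0V_0+\sum_{j=1}^{2J-1}K_{j\pi}(V_j-V_{j-1})-K_{2\pi J}(V_{2J-1}+2\pi J\gamma).
\end{equation}
The first term is at least $\gamma/15=4\eta$, and $K_0V_0\ge0$. The boundary terms at multiples of $\pi$ outside the window total at most $3(2J+1)\nu$ in absolute value. At an even index,
\[
V_{2t}-V_{2t-1}\ge\sg_t(\sfc_{t+1}-\sg_{t-1})-\eta\ge-\nu-\eta .
\]
For the last inequality, note that $\sfc_{t+1}$ and $\sg_{t-1}$ test the same register. If $\sg_{t-1}>\nu$, then $\bt$ finds $x_{t-1}$, so all copies of that register have norm at most $\frac1{32}+2\rho+2\zeta\le r/2$, and $\sfc_{t+1}\ge1-\nu$. At an odd index,
\[
V_{2t+1}-V_{2t}=\sg_t(\sg_{t+1}-\sfc_{t+1}),
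\]
which is at least $-\nu$ if $\sg_{t+1}\ge1-\nu$. Hence $\dot W\ge\eta$, unless the window contains some $(2t+1)\pi$ with $\sg_{t+1}<1-\nu$.

\emph{Step 3: following the hint.}
In this remaining case the active cells are $I_{2t}$ and $I_{2t+1}$. By Eq.~\eqref{eq:active}, both $\sg_t$ and $\max\{\sfc_{t+1},\sg_{t+1}\}$ are at least $1/100$. Write $z^a=z_{t+1}^a$ and $x=x_{t+1}$. By Eq.~\eqref{eq:far}, some $z^a$ has norm below $1/2$. All of them then have norm at most $1/2+2\zeta$, and we may treat them as vectors in $\mathbb R^n$. By Eq.~\eqref{eq:near}, some $z^a$ is farther than $\rho/2$ from $x$. Thus $d=z^1-x$ satisfies $\rho/4\le|d|\le1$.

Now let the dot denote translation of every $z^a$ with velocity $-d/|d|$. This leaves $\Pi$, $K_s$ and $\sg_t$ unchanged. We have $\partial_jF(z)=-F(z)\tan(z_j/2)$. On $[-1,1]$, the function $u\mapsto\tan(u/2)$ is $1$-Lipschitz and satisfies $u\tan(u/2)\ge u^2/2$. For a centre $o\in\{0,x\}$, write $z^a-o=d+d'$. Then
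\begin{equation}\label{eq:radial}
\dot F(z^a-o)=F(z^a-o)\sum_j\frac{d_j}{|d|}\tan\frac{d_j+d'_j}2\ \ge\ F(z^a-o)\left(\frac{|d|}2-|d'|\right).
\end{equation}
For $o=x$ we have $|d'|\le\zeta\le|d|/2$, so $\dot\sg_{t+1}\ge0$ by monotonicity of the test. Taking also $a=1$ gives $\dot\sh_{t+1}\ge\frac34\cdot\frac{|d|}2\ge\rho/11$.

For the confinement test there are two possibilities. If all $|z^a|\le1/8$, then $\sfc_{t+1}\ge1-\nu$, and Lemma \ref{lem:bessel} gives $|\dot\sfc_{t+1}|\le\sqrt{m\nu}$. Otherwise $|d|\ge\frac3{32}-\zeta$, while $|d'|\le\frac1{32}+\zeta$ for $o=0$, so Eq.~\eqref{eq:radial} gives $\dot\sfc_{t+1}\ge0$.

Lemma \ref{lem:bessel}, applied to $V_j/2$, also gives $|\dot V_j|\le\sqrt m$ for the inactive cells. Altogether,
\[
\dot W\ge\frac1{15}\cdot\frac1{100}\left(\frac{\eta\rho}{11}-\sqrt{m\nu}\right)-2\pi J\nu\sqrt m\ \ge\ \frac{\eta\rho}{20000}.
\]

In both Steps 2 and 3, the velocity has norm at most $2\sqrt m$ in $\mathbb R^k$, and $\dot\mu=-\lambda\dot W$. Hence
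\[
\|\nabla\mu(\bt)\|\ge\frac{\lambda\eta\rho}{40000\sqrt m}=\frac{\lambda\rho}{9.6\cdot10^9\,J\sqrt m}>\epsilon .\qedhere
\]
\end{proof}

\subsection{The cost of finding the keys}
Draw $x_1,\dots,x_J$ independently and uniformly. It suffices to bound the average success probability of a deterministic optimiser that takes $N\le k^2/\epsilon^3$ shots, at points $\bt_1,\dots,\bt_N$. We count its output as a further query $\bt_{N+1}$. Runs against different Bernoulli oracles are coupled by generating the $i$th answer from the same uniform random number.

The \emph{truncated oracle} is obtained from Eq.~\eqref{eq:hard} by replacing each $\sg_t$ with $0$ at points that do not find $x_t$. This changes the mean by at most $6\pi\lambda\nu\le\nu$, so the true and truncated runs differ with probability at most $N\nu$. The next two lemmas concern the truncated run. Every oracle used below arises by deleting nonnegative terms from $W$, so its means stay in $[3/8,5/8]$.

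A key is hard to guess. Each coordinate in which $z_t^a$ and $x_t$ differ in sign contributes at least $1/(1024n)$ to $|z_t^a-x_t|^2$, where zero counts as positive. To find $x_t$, some copy must therefore have fewer than $4096\rho^2n=n/100$ wrong signs. By Hoeffding's inequality, any list of $N+1$ points that is independent of $x_t$ finds it with probability at most
\begin{equation}\label{eq:guess}
(N+1)\,m\,e^{-n/3}\le e^{-n/4}.
\end{equation}

\begin{lemma}\label{lem:order}
For $1\le t<J$, the probability that some query finds $x_{t+1}$ and no query finds $x_t$ is at most $e^{-n/4}$.
\end{lemma}

\begin{proof}
Modify the truncated oracle by setting $\sg_t=\sg_{t+1}=0$ everywhere. The hint $\sh_{t+1}$ always appears multiplied by $\sg_t$, so the modified run is independent of $x_{t+1}$. The two runs make the same queries up to and including the first one that finds $x_t$ or $x_{t+1}$. On the event in question, the modified run therefore finds $x_{t+1}$, and Eq.~\eqref{eq:guess} applies.
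\end{proof}

We divide the cost of each shot among the keys. For $1\le t\le J$, let $u_t=(w_{2t-2}+w_{2t-1})/2\pi$. These functions do not depend on the keys, and $\sum_tu_t\le1$. Put
\[
N_t=\sum_{i\le N}u_t(\bt_i),\qquad N_*=\frac{n^2}{10^5\lambda^2\eta^2},\qquad\text{so that}\quad\sum_{t=1}^JN_t\le N .
\]
The next proof combines a coordinate-flipping estimate, of the kind used for derivative-free convex optimisation \cite{shamir}, with Fano's argument.

\begin{lemma}\label{lem:info}
Let $E_t$ be the event that some query finds $x_t$ and $N_t\le N_*$. Then $\Pr[E_t]\le1/100$.
\end{lemma}

\begin{proof}
Condition on all keys other than $x=x_t$. Modify the truncated oracle in two ways. Set $\sg_t=0$ everywhere, and delete the terms containing $\sh_t$ at every query $i$ with $\sum_{i'\le i}u_t(\bt_{i'})>N_*$. On $E_t$, the two runs make the same queries up to and including the first one that finds $x$. It is therefore enough to bound the probability $p$ that the modified run finds $x$.

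In the modified run, the $i$th answer has conditional mean $A_i-b_iF(z_i-x)$, where $A_i$, $b_i$ and $z_i$ are determined by the earlier answers. We have $0\le b_i\le2\pi\lambda\eta\,u_t(\bt_i)$, and $b_i=0$ once the hint is deleted. Since $u_t^2\le u_t$, every run satisfies
\begin{equation}\label{eq:budget}
\sum_ib_i^2\le(2\pi\lambda\eta)^2N_* .
\end{equation}
Let $x^{(j)}$ be $x$ with its $j$th sign flipped, which is a displacement of length $\sigma=1/(16\sqrt n)$. We have $|\partial_j^2F|\le1/2$, and $\|\nabla F\|^2\le1/4$ by Lemma \ref{lem:bessel}. So for every $z$,
\begin{equation}\label{eq:flip}
\sum_{j=1}^n\left(F(z-x)-F(z-x^{(j)})\right)^2\le\sum_{j=1}^n\left(\sigma|\partial_jF(z-x)|+\frac{\sigma^2}4\right)^2\le\frac{\sigma^2}2+\frac{n\sigma^4}8\le\frac1n .
\end{equation}

Let $\mathbf Y$ be the sequence of answers and $\mathbb P_x$ its law given $x$. The relative entropy between Bernoulli laws with means in $[3/8,5/8]$ is at most five times the squared difference of the means. The chain rule and Eqs.~\eqref{eq:budget} and \eqref{eq:flip} give
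\[
\sum_j\KL(\mathbb P_x\,\|\,\mathbb P_{x^{(j)}})\le200\lambda^2\eta^2N_*/n=n/500 .
\]
Write $x[j]$ for the $j$th coordinate of $x$ and $x[-j]$ for the others. Independence of the coordinates and convexity of relative entropy bound the mutual information:
\[
I(x;\mathbf Y)\le\sum_jI(x[j];\mathbf Y\mid x[-j])=\sum_j\E\,\KL\Big(\mathbb P_x\,\Big\|\,\tfrac12\mathbb P_x+\tfrac12\mathbb P_{x^{(j)}}\Big)\le\frac n{1000}.
\]
The queries are functions of $\mathbf Y$. The event that one of them finds $x$ has probability $p$ under the joint law of $(x,\mathbf Y)$. By Eq.~\eqref{eq:guess}, it has probability at most $e^{-n/4}$ under the product of the marginals. Data processing gives $I(x;\mathbf Y)\ge pn/4-\ln2$, so $p\le\frac4{1000}+\frac{4\ln2}n\le\frac1{100}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $n/\lambda=\Theta(k)$, $1/\eta=\Theta(J)$ and $J=\Theta(\epsilon^{-1}\ell^{-3/2})$, we have
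\[
JN_*=\Theta(k^2J^3)=\Theta\big(k^2\epsilon^{-3}\ell^{-9/2}\big).
\]
For small $c$, the optimiser thus has $N\le JN_*/2$, and at least $J/2$ indices satisfy $N_t\le N_*$. If the truncated run finds all of $x_1,\dots,x_J$, then at least $J/2$ of the events $E_t$ occur. By Lemma \ref{lem:info} and Markov's inequality, this has probability at most $2/100$. By Lemma \ref{lem:order}, the probability that it finds $x_J$ but misses some other key is at most $Je^{-n/4}$.

The true run therefore finds $x_J$ with probability at most $2/100+Je^{-n/4}+N\nu\le1/10$. By Lemma \ref{lem:location}, this also bounds the probability of returning an $\epsilon$-solution. The bound holds on average over the keys for every value of the optimiser's random seed. It follows that some fixed choice of keys, and hence some fixed $H$, gives success probability at most $1/10$.
\end{proof}

\subsubsection{Consequences and Scope}
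Proposition \ref{prop:shots} and Theorem \ref{thm:lower} together show that, in the stated range of $k$ and $\epsilon$, the worst-case shot complexity over circuits with polylogarithmic overlap is $\tilde\Theta(k^2/\epsilon^3)$.

Taking $\epsilon=\exp(-k^{1/3})$ in Theorem \ref{thm:lower} rules out any bound of the form $\mathrm{poly}(k)/\epsilon^{3-a}$ with $a>0$. In particular, no descent method can keep the rate $\mathrm{poly}(k)/\sqrt T$ of noiseless QGSA while spending only $\mathrm{poly}(k)$ shots per iteration.

The theorem also covers any $\pm1$-valued measurement with mean $\sum_lc_l(2\mu(\bt_l)-1)$, where $\sum_l|c_l|\le1$, because one shot at a randomly chosen $\bt_l$ simulates it. By Eq.~\eqref{eq:psr}, this includes a derivative measurement with mean $2\partial_j\mu$, such as the output bit of a Hadamard test.

The result is a worst-case statement under Assumption \ref{assump}. The hard observable is nonlocal, and the optimiser sees neither its description nor the state left after a measurement. The proof also needs the second condition in Eq.~\eqref{eq:solution}, since the hard objective has stationary points of higher value.

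\section{Application to Binary Classification}\label{sec:bc}
The upper bound extends to both losses used for classification in \cite{qgsa}. Let $(\boldsymbol x_i,y_i)$ be training examples with labels $y_i\in\{\pm1\}$. Let $h_{\bt}(\boldsymbol x_i)$ be the expectation of an observable $\mathcal O$ with eigenvalues in $[-1,1]$, in a circuit that encodes $\boldsymbol x_i$ in its fixed gates and has overlap at most $\kappa$. The quantum hinge loss on example $i$ is
\[
\mu_i(\bt)=\tfrac12\big(1-y_ih_{\bt}(\boldsymbol x_i)\big),
\]
which has the form of Eq.~\eqref{eq:mu}. The normalised squared error is $(h_{\bt}(\boldsymbol x_i)-y_i)^2/4=\mu_i(\bt)^2$.

\begin{proposition}
For either loss, an $\epsilon$-solution for the average training loss can be found with probability at least $1-\delta$ using $\tilde O(k^2\sqrt\kappa/\epsilon^3)$ shots, whatever the number of examples.
\end{proposition}

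\begin{proof}
Lemma \ref{lem:bias}, Lemma \ref{lem:track} and Theorem \ref{thm:upper} use only that the objective takes values in $[0,1]$, satisfies Eq.~\eqref{eq:bound}, and has an unbiased gradient estimator of norm at most $k/2$. Averaging over examples preserves the first two properties. For the hinge loss, the third follows by applying Eq.~\eqref{eq:G} to a uniformly random example.

For the squared error, Leibniz's rule bounds the $p$th derivative of $\mu_i^2$ by $2^p(4p\sqrt\kappa)^p$, which is Eq.~\eqref{eq:bound} with $4\kappa$ in place of $\kappa$. Draw a random example, sample $G(\bt)$ for it, and take an independent shot $Y'$ at $\bt$ for the same example. Then $2Y'G(\bt)$ is an unbiased gradient estimator that uses two shots and has norm at most $k$. The analysis applies with $(k,\kappa)$ replaced by $(2k,4\kappa)$ in Eqs.~\eqref{eq:stencil} and \eqref{eq:params}.
\end{proof}

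For the hinge loss, Theorem \ref{thm:lower} already applies to a single example, with $y_1=1$ and $\mathcal O=I-2H$.

\section{Conclusion and Future Directions}
We have shown that two single-shot circuits per iteration suffice to reach an $\epsilon$-solution with $\tilde O(k^2\sqrt\kappa/\epsilon^3)$ shots, with descent at every step and a stopping rule computed from the measurements. We have also shown that $\tilde\Omega(k^2/\epsilon^3)$ shots are necessary. Up to logarithms, this settles the black-box shot complexity for shallow geometrically local circuits, and the exponent of $\epsilon$ for all circuits.

For deep circuits a gap of up to $\sqrt k$ remains, and RCD has the smaller bound when $\epsilon>1/\sqrt\kappa$. We do not know whether the factor $\sqrt\kappa$ can be removed. It is also open whether the lower bound holds for local observables. Finally, our constants are conservative, and the practical performance of QGTA remains to be tested.

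\end{document}
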